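# A short proof of the Debussche–Zambotti theorem on the stochastic Cahn–Hilliard equation with reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the well-posedness theorem for the conservative stochastic Cahn–Hilliard equation with reflection. A deterministic energy inequality shows that the penalized solutions converge for every continuous driving path. A change of measure then transfers a Hölder bound from equilibrium to every initial condition, so the limit is continuous and solves the equation. The proof also shows that the reflection measure is finite up to time zero.

## 1. The theorem

### Setting

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(0,1)$. A prime denotes the derivative in $\theta\in[0,1]$. Let $A$ be the Neumann Laplacian, so that $Ae_n=-\lambda_ne_n$ with $e_0=1$, $e_n=\sqrt2\cos(n\pi\theta)$ and $\lambda_n=\pi^2n^2$. Put $h^n=\langle h,e_n\rangle$ and $\bar h=h^0$. Let $H$ be the completion of $L^2$ for the norm
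$$\|h\|_H^2=\bar h^2+\sum_{n\ge1}(h^n)^2/\lambda_n .$$

Set $K=\{x\in L^2:x\ge0\}$ and, for $c>0$, $K_c=\{x\in K:\bar x=c\}$. If $\bar h=0$, then $\|h\|_H$ is the $L^2$ norm of $\theta\mapsto\int_0^\theta h$. Hence
$$|\langle h,k\rangle|\le\|h\|_H\|k'\|\ \text{ if }\bar h=0,\qquad\quad \|x-y\|_H\le c\ \text{ if }x,y\in K_c. \tag{1}$$

Let $O=(0,\infty)\times[0,1]$, $O_{s,t}=(s,t]\times[0,1]$ and $\mathcal C=C([0,\infty);H)\cap C(O)$. Given a Brownian sheet $W$, the equation is
$$\partial_tu=-\tfrac12A(Au+\eta)+\partial_\theta\dot W,\qquad u\ge0,\qquad\eta\ge0,\qquad\int_Ou\,d\eta=0. \tag{2}$$

A *solution* is a random pair consisting of $u\in\mathcal C$, with the given initial value $u_0$, and a locally finite measure $\eta$ on $O$. It must satisfy almost surely the three constraints in (2) and, for $h\in D(A^2)$ and $0<s<t$,
$$\langle u_t-u_s,h\rangle=-\frac12\int_s^t\langle u_r,A^2h\rangle\,dr-\frac12\int_{O_{s,t}}Ah\,d\eta-\int_{O_{s,t}}h'\,dW. \tag{3}$$
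It is *strong* if $u$ is adapted to the completed filtration generated by $u_0$ and $W$. These are the requirements of [DZ, Definition 1.1], imposed on every $[0,T]$.

Fix any nonincreasing Lipschitz function $f$ that is positive on $(-\infty,0)$ and zero on $[0,\infty)$, and put $f_\varepsilon=f/\varepsilon$. The *penalized solution* $u^\varepsilon(x)$ starts from $x\in L^2$ and satisfies (3) with $\eta$ replaced by
$$\eta^\varepsilon=f_\varepsilon(u^\varepsilon)\,dt\,d\theta .$$
Put $F(a)=\int_a^\infty f$ and $U_\varepsilon(y)=\varepsilon^{-1}\int_0^1F(y(\theta))\,d\theta$.

Let $\mu_c$ be the law of $c+B-\bar B$, where $B$ is a Brownian motion on $[0,1]$. We have $m:=\mu_c(K)\ge\mathbb P(\sup|B|\le c/2)>0$. Define the probability measures
$$\nu_c=\mu_c(\,\cdot\mid K),\qquad \nu_c^\varepsilon\propto e^{-U_\varepsilon}\mu_c .$$
Since $1_K\le e^{-U_\varepsilon}\le1$ and $e^{-U_\varepsilon}\to1_K$ as $\varepsilon\to0$,
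$$1_K\,\mu_c\le\nu_c^\varepsilon\le m^{-1}\mu_c,\qquad\quad\nu_c^\varepsilon\to\nu_c\ \text{ in total variation}. \tag{4}$$
Let $\hat u^\varepsilon$ be the penalized solution with initial law $\nu_c^\varepsilon$. Initial conditions are always independent of $W$.

**Theorem.** *There is a process $X_t(x)$, indexed by $t\ge0$ and by $x\in K$ with $\bar x>0$, with the following properties for all $c>0$ and $0<\delta<T$.*

1. *For every $K$-valued random variable $u_0$ with $\bar u_0>0$ a.s., equation (2) has a strong solution $(u,\eta)$ with $u=X(u_0)$. Every solution with the same $u_0$ and $W$ equals it a.s. Moreover $\eta(O_{0,T})<\infty$ a.s.*

2. *$X$ is a Markov process on $K_c$, with continuous paths in $H$. Its semigroup is strong Feller: for bounded Borel $\varphi$, $t>0$ and $x,y\in K_c$,*
$$|P_t\varphi(x)-P_t\varphi(y)|\le t^{-1/2}\|\varphi\|_\infty\|x-y\|_H .$$

3. *For $x\in K_c$, $u^\varepsilon(x)\to X(x)$ almost surely in $C([0,T];H)$, and in probability uniformly on $O_{\delta,T}$. In particular, the finite-dimensional distributions converge.*

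4. *If $u_0$ has law $\nu_c$, then $X(u_0)$ is stationary and reversible. It is the limit in law of $\hat u^\varepsilon$ in $C([0,T]\times[0,1])$.*

This contains all four assertions of the main theorem of Debussche and Zambotti [DZ, Theorem 6.2]. Their integration by parts formula and Dirichlet form [DZ, §§7–8] are separate results, which we neither use nor reprove.

### Previous proofs

The proof in [DZ, §§2–6] starts from the Dirichlet form of the penalized equation and a uniform strong Feller estimate. It then has four stages.

- Tightness and Skorokhod representation produce a stationary weak solution.
- The Gyöngy–Krylov argument makes this solution strong.
- Disintegration gives solutions for $\nu_c$-almost every initial condition, and density extends them to an $H$-valued process.
- Compactness of the semigroups and absolute continuity of the transition laws show that the extension solves the equation.

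The later well-posedness theorems of Goudenège [G] and Debussche–Goudenège [DG], for singular nonlinearities, follow the same scheme. The general theorems of Zambotti [Z] and Ambrosio–Savaré–Zambotti [ASZ] construct limiting Markov processes in a Hilbert space, but not a pair $(u,\eta)$ solving (2). Zambotti notes in [Z, §1] that no deterministic method was known to prove convergence of the penalization. I know of no other proof of the theorem.

### What is new

We replace the four stages by two estimates.

- **The limit is constructed deterministically** (Proposition 3). It is therefore defined for every initial condition, and adapted, from the outset.
- **The penalized solutions satisfy a Hölder bound uniform in $\varepsilon$ and in $x\in K_c$** (Corollary 7). We can therefore pass to the limit in the equation directly, on the original probability space. The coupling behind this bound also gives the strong Feller property.

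Two conclusions are stronger than in [DZ]. The convergence in part 3 was proved there for finite-dimensional distributions. The finiteness of $\eta(O_{0,T})$ answers the first question in [DZ, Remark 6.3]. We do not address the second, continuity in the uniform norm at $t=0$.

Several ideas are borrowed, and each is proved below.

- Lemma 1 and Corollary 2 are the uniqueness argument of [DZ, §4].
- Proposition 3 adapts the treatment of Skorokhod problems by Tanaka [T], Cépa [C] and Răşcanu [R]. As in Nualart–Pardoux [NP], the stochastic convolution acts as a moving obstacle. Using the conserved mean to bound a singular term is familiar from [KNP] and [DG].
- Lemma 5 uses the time reversal of Lyons–Zheng [LZ], as [DZ] does.
- Lemma 6 is a coupling by change of measure in the sense of [ATW]. Goudenège–Xie [GX] use such a coupling to study the semigroup of a reflected Cahn–Hilliard equation whose solution is already constructed.

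Beyond basic analysis, we use Kolmogorov's continuity criterion, Girsanov's theorem for a bounded drift, Pinsker's inequality, and the reversibility of finite-dimensional gradient diffusions.

## 2. The deterministic construction

### Removing the noise

Say that $w\in\mathcal C$ is *driven by* a locally finite signed measure $\zeta$ on $O$ if $\partial_tw=-\frac12A(Aw+\zeta)$, in the sense that
$$w_t^n-w_s^n=-\frac{\lambda_n^2}2\int_s^tw_r^n\,dr+\frac{\lambda_n}2\int_{O_{s,t}}e_n\,d\zeta\qquad(n\ge0,\ 0<s<t). \tag{5}$$
This relation is linear in $(w,\zeta)$, and it makes $\bar w_t$ constant. We identify a function with the measure having that density.

The processes $\beta^n_t=-\lambda_n^{-1/2}\int_{O_{0,t}}e_n'\,dW$, $n\ge1$, are independent Brownian motions. The Gaussian field
$$Z_t=\sum_{n\ge1}\sqrt{\lambda_n}\,e_n\int_0^te^{-\lambda_n^2(t-s)/2}\,d\beta_s^n$$
satisfies
$$\mathbb E|Z_t(\theta_1)-Z_s(\theta_2)|^2\le C\sum_{n\ge1}\frac{1\wedge(n^4|t-s|+n^2|\theta_1-\theta_2|^2)}{n^2}\le C\big(|t-s|^{1/4}+|\theta_1-\theta_2|\big).$$
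So we may take its paths in the space $\mathcal Z$ of continuous functions $z$ on $[0,\infty)\times[0,1]$ with $z_0=0$ and $\bar z_t=0$. The span of the $e_n$ is dense in $D(A^2)$ for the graph norm. Thus (3) says exactly that $u-Z$ is driven by $\eta$.

### The penalized equation

Let $S_t=e^{-tA^2/2}$. By Cauchy–Schwarz,
$$\|AS_th\|_\infty\le\Big(2\sum_n\lambda_n^2e^{-t\lambda_n^2}\Big)^{1/2}\|h\|\le Ct^{-5/8}\|h\| .$$
Let $b_t:L^2\to L^2$ be uniformly Lipschitz maps, measurable in $t$, with $b_t(0)=0$. For $x\in L^2$ and $z\in\mathcal Z$, consider
$$u_t=S_tx+z_t-\frac12\int_0^tAS_{t-s}\,b_s(u_s)\,ds. \tag{6}$$
Since $t^{-5/8}$ is integrable at $0$, the right side is a contraction of $C([0,T];L^2)$ for the norm $\sup_te^{-\kappa t}\|u_t\|$ with $\kappa$ large. For the same reason, the integral is jointly continuous in $(t,\theta)$.

So (6) has a unique solution in $C([0,\infty);L^2)$. It lies in $\mathcal C$, and $u-z$ is driven by $b_t(u_t)$. It depends continuously on $(x,z)$, and $u_t$ depends only on $x$ and $z|_{[0,t]}$.

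The choice $b=f_\varepsilon$ defines $u^\varepsilon(x,z)$, and $u^\varepsilon(x)=u^\varepsilon(x,Z)$. The choice $b=\Pi_Nf_\varepsilon(\Pi_N\,\cdot)$, where $\Pi_N$ projects onto the span of $e_0,\dots,e_N$, defines the Galerkin approximation $u^{\varepsilon,N}$. The corresponding contractions have a common constant and converge pointwise, so
$$u^{\varepsilon,N}(x,z)\to u^\varepsilon(x,z)\quad\text{in }C([0,T];L^2)\text{ as }N\to\infty. \tag{7}$$

For $1\le n\le N$, the drift of the $n$-th mode of $y=\Pi_Nu^{\varepsilon,N}$ is $-\frac12\lambda_n\partial_nJ_\varepsilon(y)$, where $\partial_n=\partial/\partial y^n$ and
$$J_\varepsilon(y)=\tfrac12\|y'\|^2+U_\varepsilon(y).$$

### The energy inequality

**Lemma 1.** *If $w$ is driven by $\zeta$ and $\bar w=0$, then for $0<s<t$*
$$\|w_t\|_H^2+\int_s^t\|w_r\|_H^2\,dr\le\|w_s\|_H^2+\int_{O_{s,t}}w\,d\zeta .$$

*Proof.* By (5), $w^n$ is continuous and of bounded variation on $[s,t]$. For $n\ge1$ the chain rule gives
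$$\frac{(w_t^n)^2}{\lambda_n}+\lambda_n\int_s^t(w_r^n)^2\,dr=\frac{(w_s^n)^2}{\lambda_n}+\int_{O_{s,t}}w^ne_n\,d\zeta .$$
Use $\lambda_n\ge1/\lambda_n$, multiply by $e^{-\rho\lambda_n}$ with $\rho>0$, and sum over $n$. The last term becomes $\int_{O_{s,t}}e^{\rho A}w\,d\zeta$. As $\rho\to0$, the heat regularization $e^{\rho A}w$ tends to $w$ uniformly on $O_{s,t}$, because $w$ is uniformly continuous there. ∎

We may let $s\to0$ if $w\zeta\le0$, or if $w_r$ and $\zeta_r$ are functions bounded in $L^2$ near $r=0$.

**Corollary 2.** *Given $x\in K_c$ and $z\in\mathcal Z$, there is at most one pair $(u,\eta)$ such that $u_0=x$, $u-z$ is driven by $\eta$, and the three constraints in (2) hold. The same is true on a finite time interval.*

*Proof.* For two such pairs, $w=u-\tilde u$ is driven by $\zeta=\eta-\tilde\eta$, and $w\zeta=-u\tilde\eta-\tilde u\eta\le0$. Lemma 1 gives $w=0$. By (5), $\int_{O_{s,t}}e_n\,d\zeta=0$ for all $n\ge1$ and $0<s<t$. So $\zeta$ has the form $\gamma(dt)\,d\theta$. Finally, $0=\int_{O_{s,t}}u\,d\zeta=c\,\gamma((s,t])$. ∎

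**Proposition 3.** *For every $x\in K_c$, $z\in\mathcal Z$ and $T>0$, we have $\sup_\varepsilon\eta^\varepsilon(O_{0,T})<\infty$, and $u^\varepsilon(x,z)$ converges in $C([0,T];H)$ as $\varepsilon\to0$.*

*Proof.* In this proof $\|\cdot\|_\infty$ is the supremum over $O_{0,T}$. Call a path *regular* if it is a finite sum $\psi=\sum_{n\ge1}p_n(t)e_n$, where the $p_n$ are polynomials vanishing at $0$. Such a path is driven by the smooth function
$$g=\sum_n(2\dot p_n/\lambda_n+\lambda_np_n)\,e_n .$$
Regular paths are dense in $\mathcal Z$ for $\|\cdot\|_\infty$: apply Stone–Weierstrass, then subtract the mean and the initial value.

*Step 1: the mass bound.* Choose a regular $\psi$, driven by $g$, with $\|z-\psi\|_\infty<c/2$. The function
$$w=u^\varepsilon-z+\psi-c$$
has mean zero and is driven by $\eta^\varepsilon+g$. The measure $\eta^\varepsilon$ is carried by $\{u^\varepsilon<0\}$, where $w\le-c/2$. By (1), $\|w_0\|_H\le c$ and $\langle w_t,g_t\rangle\le\|w_t\|_H^2+\|g_t'\|^2$. So Lemma 1 gives
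$$\eta^\varepsilon(O_{0,T})\le M:=\frac2c\Big(c^2+\int_0^T\|g_t'\|^2\,dt\Big).$$
The same $M$ works for all $\varepsilon$, all initial conditions in $K_c$, and all paths sufficiently close to $z$.

*Step 2: stability.* Let $(\tilde u^\varepsilon,\tilde\eta^\varepsilon)$ correspond to $\tilde x\in K_c$ and to such a nearby path $\tilde z$. Since $f$ is nonincreasing, $(u^\varepsilon-\tilde u^\varepsilon)(\eta^\varepsilon-\tilde\eta^\varepsilon)\le0$. Lemma 1, applied to $w=(u^\varepsilon-z)-(\tilde u^\varepsilon-\tilde z)$, therefore gives
$$\|w_t\|_H^2\le\|x-\tilde x\|_H^2+2M\|z-\tilde z\|_\infty\qquad(t\le T).$$
Hence the maps $u^\varepsilon:K_c\times\mathcal Z\to C([0,T];H)$ are equicontinuous at every point, and it suffices to prove convergence on a dense set. We may thus assume that $z$ is regular and, using Fejér means, that $x\in K_c$ is a cosine polynomial.

*Step 3: regular data.* Now let $g$ be the smooth function driving $z$. For large $N$, the function $y=u^{\varepsilon,N}$ stays in the span of $e_0,\dots,e_N$ and solves the ordinary differential equation
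$$\dot y^n=\tfrac12\lambda_n\big(g^n-\partial_nJ_\varepsilon(y)\big).$$
Consequently
$$\frac d{dt}J_\varepsilon(y)=\frac12\sum_n\lambda_n\,\partial_nJ_\varepsilon\,(g^n-\partial_nJ_\varepsilon)\le\frac18\|g_t'\|^2 .$$
Since $x\ge0$, the initial value $J_\varepsilon(x)=\frac12\|x'\|^2$ does not depend on $\varepsilon$. By (7) and lower semicontinuity, there is $L\ge1$ such that
$$\|(u_t^\varepsilon)'\|^2\le L,\qquad\int_0^1F(u^\varepsilon_t)\,d\theta\le L\varepsilon\qquad(t\le T,\ \varepsilon>0).$$

Suppose that $u_t^\varepsilon(\theta)\le-2a<0$ at some point. The first bound gives $u_t^\varepsilon\le-a$ on an interval of length $1\wedge(a^2/L)$. The second then gives $F(-a)\,(1\wedge(a^2/L))\le L\varepsilon$, which is false for small $\varepsilon$. Thus $a_\varepsilon:=\|(u^\varepsilon)^-\|_\infty\to0$.

Finally, compare two parameters $\varepsilon$ and $\sigma$. We have $(u^\varepsilon-u^\sigma)(\eta^\varepsilon-\eta^\sigma)\le a_\sigma\eta^\varepsilon+a_\varepsilon\eta^\sigma$. By Lemma 1 and Step 1,
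$$\sup_{t\le T}\|u_t^\varepsilon-u_t^\sigma\|_H^2\le M(a_\varepsilon+a_\sigma)\longrightarrow0 .\qquad∎$$

We can now define the process in the theorem:
$$X(x,z)=\lim_{\varepsilon\to0}u^\varepsilon(x,z),\qquad X(x)=X(x,Z).$$
As a pointwise limit of continuous maps, $X$ is Borel in $(x,z)$. Moreover $X_t(x,z)$ depends only on $x$ and $z|_{[0,t]}$. In particular, $X(u_0)$ is adapted.

## 3. A uniform Hölder bound

**Lemma 4.** *The process $\hat u^\varepsilon$ is stationary. It is also reversible: $(\hat u^\varepsilon_{t-s})_{0\le s\le t}$ has the same law as $(\hat u^\varepsilon_s)_{0\le s\le t}$.*

*Proof.* We use the following classical fact, which goes back to [K]. Let $J\in C^1(\mathbb R^N)$ have a Lipschitz gradient, with $e^{-J}$ integrable. Then the diffusion
$$dy^n=-\tfrac12\lambda_n\partial_nJ(y)\,dt+\sqrt{\lambda_n}\,d\beta^n,\qquad1\le n\le N,$$
is stationary and reversible when its initial density is proportional to $e^{-J}$. (The case of a Lipschitz gradient follows from the smooth case by mollifying $J$.)

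The modes $1,\dots,N$ of $u^{\varepsilon,N}$ form such a diffusion, with $J=J_\varepsilon$. The higher modes are independent Ornstein–Uhlenbeck processes, with reversible laws $\mathcal N(0,1/\lambda_n)$. Under $\mu_c$ the modes $n\ge1$ are independent, with laws $\mathcal N(0,1/\lambda_n)$. So $u^{\varepsilon,N}$ is stationary and reversible for the initial law proportional to $e^{-U_\varepsilon(\Pi_Ny)}\mu_c(dy)$.

Both properties are identities between integrals of the form
$$\int\mathbb E\,\Phi(u^{\varepsilon,N}(y,Z))\,e^{-U_\varepsilon(\Pi_Ny)}\,\mu_c(dy),$$
with $\Phi$ bounded and continuous on $C([0,T];L^2)$. They pass to the limit $N\to\infty$ by (7) and bounded convergence. ∎

For $\theta\in[0,1]$ and $0<\ell\le1$, fix a probability density $h_{\theta,\ell}\in C_c^\infty(0,1)$, supported within distance $\ell$ of $\theta$, with $\|h_{\theta,\ell}'\|\le C\ell^{-3/2}$.

**Lemma 5.** *For $p\ge1$ and $|t-s|\le1$, uniformly in $\varepsilon$,*
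$$\|\hat u_t^\varepsilon(\theta_1)-\hat u_s^\varepsilon(\theta_2)\|_{L^p(\mathbb P)}\le C_{p,c}\big(|t-s|^{1/8}+|\theta_1-\theta_2|^{1/2}\big).$$

*Proof.* For $s=t$, this follows from $\nu_c^\varepsilon\le m^{-1}\mu_c$, since increments under $\mu_c$ are Brownian. By stationarity, it remains to treat $s=0$ and $\theta_1=\theta_2=\theta$.

Put $h=h_{\theta,\ell}$ and
$$D=\langle\hat u_t^\varepsilon-\hat u_0^\varepsilon,h\rangle,\qquad I=\frac12\int_0^t\big(\langle\hat u_r^\varepsilon,A^2h\rangle+\langle f_\varepsilon(\hat u_r^\varepsilon),Ah\rangle\big)\,dr .$$
By (3), $I+D$ has law $\mathcal N(0,t\|h'\|^2)$. Time reversal fixes $I$ and changes the sign of $D$, so $I-D$ has the same law. Subtracting gives $\|D\|_{L^p(\mathbb P)}\le C_pt^{1/2}\ell^{-3/2}$.

By the spatial bound, $\|\hat u_r^\varepsilon(\theta)-\langle\hat u_r^\varepsilon,h\rangle\|_{L^p(\mathbb P)}\le C_{p,c}\,\ell^{1/2}$ for $r=0$ and $r=t$. Take $\ell=t^{1/4}$. ∎

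The next lemma carries this estimate to any initial condition.

**Lemma 6.** *Let $x,y\in K_c$ and $\delta>0$, and put $d=\delta^{-1/2}\|x-y\|_H$. Let $\Phi$ be a measurable function of the path restricted to $[\delta,\infty)$. Then*
$$\big(\mathbb E\,\Phi(u^\varepsilon(x))\big)^2\le e^{d^2}\,\mathbb E\big[\Phi(u^\varepsilon(y))^2\big]\qquad\text{if }\Phi\ge0, \tag{8}$$
$$\big|\mathbb E\,\Phi(u^\varepsilon(x))-\mathbb E\,\Phi(u^\varepsilon(y))\big|\le d\,\|\Phi\|_\infty\qquad\text{if $\Phi$ is bounded}. \tag{9}$$

*Proof.* Put $Y=u^\varepsilon(y)$. We build a process that starts at $x$ and equals $Y$ from time $\delta$ on. Define
$$b_t(k)=\frac{f_\varepsilon(Y_t+(\delta-t)k)-f_\varepsilon(Y_t)}{\delta-t}\quad(t<\delta),\qquad b_t=0\quad(t\ge\delta).$$
These maps have the same Lipschitz bound as $f_\varepsilon$, vanish at $0$, and satisfy $k\,b_t(k)\le0$.

Let $G$ solve (6) with this $b$, with $z=0$ and with $G_0=(x-y)/\delta$. It is adapted and has mean zero. Lemma 1 gives $\|G_t\|_H\le\|G_0\|_H$, so
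$$\int_0^\delta\|G_t\|_H^2\,dt\le d^2. \tag{10}$$

The process $V_t=Y_t+(\delta-t)^+G_t$ starts at $x$ and equals $Y_t$ for $t\ge\delta$. By the product rule,
$$dV^n=-\tfrac12\lambda_n^2V^n\,dt+\tfrac12\lambda_n\langle f_\varepsilon(V),e_n\rangle\,dt+\sqrt{\lambda_n}\,d\tilde\beta^n,$$
where $\tilde\beta^n_t=\beta_t^n-\lambda_n^{-1/2}\int_0^{t\wedge\delta}G^n_r\,dr$ for $n\ge1$. This is the penalized equation with noise $\tilde\beta$.

By (10) and Girsanov's theorem, the $\tilde\beta^n$ are independent Brownian motions under $R\,\mathbb P$, where
$$R=\exp\Big(\sum_{n\ge1}\lambda_n^{-1/2}\int_0^\delta G_t^n\,d\beta_t^n-\frac12\int_0^\delta\|G_t\|_H^2\,dt\Big).$$
By uniqueness in (6), the law of $V$ under $R\,\mathbb P$ is that of $u^\varepsilon(x)$. Therefore
$$\mathbb E\,\Phi(u^\varepsilon(x))=\mathbb E[R\,\Phi(V)]=\mathbb E[R\,\Phi(Y)].$$

By (10), $\mathbb ER^2\le e^{d^2}$ and $\mathbb E[R\log R]\le d^2/2$. Cauchy–Schwarz gives (8). Pinsker's inequality $(\mathbb E|R-1|)^2\le2\,\mathbb E[R\log R]$ gives (9). ∎

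Write $[u]_{\delta,T}$ for the Hölder seminorm of exponent $1/9$ of $u$ on $O_{\delta,T}$.

**Corollary 7.** *For $0<\delta<T$,*
$$\sup_{\varepsilon>0}\ \sup_{x\in K_c}\ \mathbb E\,[u^\varepsilon(x)]_{\delta,T}<\infty .$$

*Proof.* By (1), $d^2\le c^2/\delta$. Integrate (8) in $y$ against $1_K\mu_c$, which has mass $m$ and is at most $\nu_c^\varepsilon$ by (4). This gives
$$m\,\big(\mathbb E\,\Phi(u^\varepsilon(x))\big)^2\le e^{c^2/\delta}\,\mathbb E\big[\Phi(\hat u^\varepsilon)^2\big].$$
Take $\Phi(u)=|u_t(\theta_1)-u_s(\theta_2)|^p$ with $s,t\ge\delta$. We find that the bound of Lemma 5 holds for $u^\varepsilon(x)$ at times at least $\delta$, with a constant depending only on $p$, $c$ and $\delta$.

Kolmogorov's criterion in two parameters then bounds the expected Hölder seminorm of any exponent below $1/8-2/p$. Take $p>144$. ∎

## 4. Proof of the theorem

Let $u_0$ be as in part 1, and put $u^\varepsilon=u^\varepsilon(u_0)$ and $u=X(u_0)$.

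**Convergence (part 3).** Proposition 3 gives $u^\varepsilon\to u$ in $C([0,T];H)$ almost surely. To obtain uniform convergence, let $w=u^\varepsilon-u^\sigma$, which has mean zero. Comparing $w_t(\theta)$ with $\langle w_t,h_{\theta,\ell}\rangle$ and using (1), we get
$$\sup_{O_{\delta,T}}|w|\le\ell^{1/9}[w]_{\delta,T}+C\ell^{-3/2}\sup_{t\le T}\|w_t\|_H .$$
Suppose first that $u_0$ is deterministic. Let $\varepsilon,\sigma\to0$ and then $\ell\to0$. By Corollary 7,
$$\mathbb E\Big[1\wedge\sup_{O_{\delta,T}}|u^\varepsilon-u^\sigma|\Big]\longrightarrow0 .$$
The same holds for random $u_0$, by conditioning on $u_0$ and bounded convergence. So $u^\varepsilon$ converges in probability, locally uniformly on $O$. The limit must be $u$. In particular, $u\in\mathcal C$ almost surely.

**The equation (part 1).** Choose $\varepsilon_j\to0$ along which the locally uniform convergence is almost sure, and fix a sample point where it holds. By Proposition 3, the measures $\eta^{\varepsilon_j}$ are vaguely precompact on $O$, and any limit point $\eta$ is finite on every $O_{0,T}$. We check that $(u,\eta)$ is a solution.

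- We have $\int_{O_{\delta,T}}f(u)\,dt\,d\theta=\lim_j\varepsilon_j\,\eta^{\varepsilon_j}(O_{\delta,T})=0$, so $u\ge0$.
- The inequality $u^{\varepsilon_j}\eta^{\varepsilon_j}\le0$ passes to the limit. Since $u\ge0$ and $\eta\ge0$, we get $\int_Ou\,d\eta=0$.
- Identity (5) for $(u^{\varepsilon_j}-Z,\eta^{\varepsilon_j})$ passes to the limit whenever $s$ and $t$ avoid the countably many times charged by $\eta$. It extends to all $0<s<t$ by right continuity. So $u-Z$ is driven by $\eta$.

By Corollary 2 the limit point is unique, so $\eta=\lim_j\eta^{\varepsilon_j}$ is measurable. The solution is strong because $X(u_0)$ is adapted. Corollary 2 also gives uniqueness among all solutions.

**Markov and strong Feller properties (part 2).** Fix $x\in K_c$ and $s\ge0$. The sheet $W^s=W(s+\cdot,\cdot)-W(s,\cdot)$ is independent of the past up to time $s$. Let $Z^s$ be its stochastic convolution. The solution shifted by $s$ solves (2) with noise $W^s$ and initial value $X_s(x)\in K_c$. By part 1,
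$$X_{s+t}(x)=X_t(X_s(x),Z^s)\quad\text{a.s.}$$
Since $X$ is Borel in both arguments, this proves the Markov property.

Now let $\varphi$ be bounded and continuous on $H$. Apply (9) with $\delta=t$ and $\Phi(u)=\varphi(u_t)$, and let $\varepsilon\to0$. This proves the stated inequality for such $\varphi$. These functions determine the total variation distance, so the inequality holds for all bounded Borel $\varphi$.

**The stationary solution (part 4).** Let $u_0$ have law $\nu_c$. By (4), the total variation distance between the laws of $\hat u^\varepsilon$ and $u^\varepsilon(u_0)$ tends to zero. By the first step, $\hat u^\varepsilon$ therefore converges in law to $X(u_0)$, both in $C([0,T];H)$ and in $C([1,T+1]\times[0,1])$, for every $T$.

The first convergence and Lemma 4 show that $X(u_0)$ is stationary and reversible. Stationarity then lets us shift the second convergence to $[0,T]\times[0,1]$. ∎

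## References

[ASZ] L. Ambrosio, G. Savaré, L. Zambotti, Existence and stability for Fokker–Planck equations with log-concave reference measure, *Probab. Theory Related Fields* 145 (2009). arXiv:0704.2458.

[ATW] M. Arnaudon, A. Thalmaier, F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, *Bull. Sci. Math.* 130 (2006), 223–233.

[C] E. Cépa, Problème de Skorohod multivoque, *Ann. Probab.* 26 (1998), 500–532.

[DG] A. Debussche, L. Goudenège, Stochastic Cahn–Hilliard equation with double singular nonlinearities and two reflections, *SIAM J. Math. Anal.* 43 (2011). arXiv:0908.4295.

[DZ] A. Debussche, L. Zambotti, Conservative stochastic Cahn–Hilliard equation with reflection, *Ann. Probab.* 35 (2007), 1706–1739. arXiv:math/0601313.

[G] L. Goudenège, Stochastic Cahn–Hilliard equation with singular nonlinearity and reflection, *Stochastic Process. Appl.* 119 (2009). arXiv:0811.0580.

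[GX] L. Goudenège, B. Xie, Ergodicity of stochastic Cahn–Hilliard equations with logarithmic potentials driven by degenerate or nondegenerate noises, *J. Differential Equations* 269 (2020). arXiv:2101.05017.

[K] A. Kolmogoroff, Zur Umkehrbarkeit der statistischen Naturgesetze, *Math. Ann.* 113 (1937), 766–772.

[KNP] N. Kenmochi, M. Niezgódka, I. Pawłow, Subdifferential operator approach to the Cahn–Hilliard equation with constraint, *J. Differential Equations* 117 (1995), 320–356.

[LZ] T. J. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988), 249–271.

[NP] D. Nualart, É. Pardoux, White noise driven quasilinear SPDEs with reflection, *Probab. Theory Related Fields* 93 (1992), 77–89.

[R] A. Răşcanu, Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators, *Panamer. Math. J.* 6 (1996), no. 3, 83–119. arXiv:1402.0748.

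[T] H. Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, *Hiroshima Math. J.* 9 (1979), 163–177.

[Z] L. Zambotti, Convergence of approximations of monotone gradient systems, *J. Evol. Equ.* 6 (2006). arXiv:math/0603474.
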